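\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ti}{\tilde}
\newcommand{\LR}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
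\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\subjclass[2020]{Primary 35L71; Secondary 37L25, 35B40, 35B44}
\keywords{Damped Klein-Gordon equation, multi-solitons, blow-up, invariant manifolds, soliton merger}
\title[Global dynamics around multi-solitons]{Global dynamics around multi-solitons with arbitrary signs for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing damped Klein-Gordon equation near a sum of $K$ distant ground states, in every dimension $N$ and for every energy-subcritical power $p>1$. For two ground states of opposite signs we classify all nearby solutions. This removes the restrictions $p>2$ and $N\le5$ from a theorem of Ishizuka and Nakanishi, and the invariant manifolds are shown to be $C^1$. For any $K$ and any signs, we prove the analogous classification by $K$ Lipschitz graphs, outside a set whose width is doubly exponentially small in the distance. This exception cannot be removed in general: on the line, for $2<p<3$ and damping $\al\ge1$, the set of global solutions has a cusp at every asymptotic 3-soliton. For equal signs we also follow the solutions through the collision. In particular, for $\al\ge1$, $N\le3$ and $(N-1)(p-1)\le4$, decay and blow-up near any positive $K$-soliton are separated by one $C^1$ graph, on which the solutions converge to a single ground state.
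\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns real solutions of
\begin{equation}\label{NLKG}
 \cD u:=\p_t^2u+2\al\p_tu-\Delta u+u=f(u),\qquad f(u):=|u|^{p-1}u,
\end{equation}
on $\R^N$, where $N\ge1$, $\al>0$ and
\[
 1<p<p^\star(N),\qquad p^\star(1)=p^\star(2):=\infty,\quad p^\star(N):=\tfrac{N+2}{N-2}\ \ (N\ge3).
\]
We write $\vec u=(u,\p_tu)$ and work in $\cH:=H^1\times L^2$. With $F(u):=|u|^{p+1}/(p+1)$, the energy satisfies
\begin{equation}\label{energy}
 E(\vec u):=\tfrac12\|\vec u\|_\cH^2-\int F(u)\,dx,\qquad \p_tE(\vec u)=-2\al\|\p_tu\|_2^2 .
\end{equation}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$, and let $\vec Q=(Q,0)$. Translations are written $Q[y]:=Q(\cdot-y)$. A \emph{$K$-soliton} is a sum $\sum_{k=1}^K\s_k\vec Q[z_k]$ with $\s_k=\pm1$, and its separation is $D_z:=\min_{k\ne l}|z_k-z_l|$, with $D_z:=\infty$ if $K\le1$. A solution that is not global for $t\ge0$ \emph{blows up}. A global solution is \emph{decaying} if it tends to $0$ in $\cH$. It is an \emph{asymptotic $K$-soliton} if it equals a $K$-soliton with $D_{z(t)}\to\infty$, up to $o(1)$ in $\cH$.

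Keller \cite{Ke} constructed invariant manifolds near stationary solutions. Feireisl \cite F proved soliton resolution along a sequence of times. Resolution in the full limit is due to Burq, Raugel and Schlag \cite{BRS} for radial solutions, and to C\^ote, Martel and Yuan \cite{CMY} for $N=1$, $p>2$. For $p>2$, which forces $N\le5$, C\^ote, Martel, Yuan and Zhao \cite{CMYZ} showed that asymptotic 2-solitons have opposite signs and form a Lipschitz manifold of codimension two. In the same range, Ishizuka and Nakanishi \cite{IN} classified all solutions starting near a 2-soliton with opposite signs. They asked what happens for more solitons, and pointed out the obstacle: solitons of equal sign attract each other and can merge.

Subsequent work has concentrated on the asymptotic multi-solitons themselves, again for $p>2$. C\^ote and Du \cite{CD} constructed symmetric ones and excluded those with all signs equal. Ishizuka \cite{I1,I2,I3,I4} described those with three or four solitons and excluded further sign patterns. Without damping, see Nakanishi and Schlag \cite{NS} for the classification near one soliton, and Chen and Jendrej \cite{CJ} for the center-stable manifold of multi-solitons. To our knowledge, \cite{IN} has remained the only classification of a full neighborhood of a multi-soliton of \eqref{NLKG}. Our aim is to find out how far it extends in $p$, $N$, $K$ and the signs.

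\subsection{The main results}
The operator $L:=-\Delta+1-f'(Q)$ has one negative eigenvalue $-\nu_0^2$, with a positive normalized eigenfunction $\phi$. The growth rate, the growing mode and its dual functional for the linearized equation are
\[
 \nu:=\sqrt{\al^2+\nu_0^2}-\al,\qquad Y:=(\phi,\nu\phi),\qquad
 \pi[y]\psi:=\frac{\LR{\psi^2+(\nu+2\al)\psi^1,\phi[y]}}{2(\nu+\al)},
\]
where $\psi=(\psi^1,\psi^2)$. Let $\mathcal Y(z;\de)$ be the set of $\fy\in\cH$ with $\|\fy\|_\cH<\de$ and $\pi[z_k]\fy=0$ for all $k$. For large $D_z$, the data
\begin{equation}\label{data}
 \vec u(0)=\sum_{k=1}^K\s_k\big(\vec Q[z_k]+h_kY[z_k]\big)+\fy,\qquad h\in(-\de,\de)^K,\quad\fy\in\mathcal Y(z;\de),
\end{equation}
form an open neighborhood $\cU=\cU(\s,z;\de)$ of the $K$-soliton. These are the coordinates of \cite{IN}. We write $\hat h_k$ for $h$ without its $k$-th entry, and put $X:=H^{1/2}\times H^{-1/2}\supset\cH$.

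\begin{theorem}\label{thm:main}
Let $N,K\in\N$, $\al>0$ and $1<p<p^\star(N)$. There is $c_0>0$, and for each small $\e>0$ there is $\de_\e>0$, with the following property. Let $0<\de\le\de_\e$, $\s\in\{\pm1\}^K$ and $D_z>1/\de$. Then there are functions
\[
 G_k:(-\de,\de)^{K-1}\times\mathcal Y(z;\de)\to[-\e\de,\e\de]\qquad(k=1,\dots,K),
\]
which are $\e$-Lipschitz even when $\fy$ is measured in $X$, such that the numbers $b_k:=h_k-G_k(\hat h_k,\fy)$ classify the solution with data \eqref{data} as follows.
\begin{enumerate}
\item If $b_k>0$ for some $k$, then $u$ blows up.
\item Suppose that $b_k\le0$ for all $k$, and that one of the following holds:
\begin{itemize}
\item[(a)] $K=2$ and $\s_1\s_2=-1$;
\item[(b)] $b_k\ge-\varrho$ for at most one $k$, where $\varrho:=\exp(-e^{c_0D_z})$.
\end{itemize}
Then $u$ is global, and as $t\to\infty$
\[
 \vec u(t)=\sum_{k:\,b_k=0}\s_k\vec Q[z_k(t)]+o(1)\quad\text{in }\cH.
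\]
If the sum has one term, then $z_k(t)$ converges, and in case \textup{(b)} the limit is within distance $1$ of $z_k$. If it has two terms, then $|z_1(t)-z_2(t)|\to\infty$.
\item In case \textup{(a)}, the asymptotic 2-solitons form a $C^1$ graph $h=G_0(\fy)$, and the asymptotic 1-solitons form two $C^1$ hypersurfaces. Their tangent hyperplanes extend continuously to that graph and are transversal there.
\end{enumerate}
\end{theorem}

Case (a) is a complete classification. For $p>2$ and with Lipschitz manifolds, it is \cite[Theorem 1.1]{IN}. Case (b) assumes nothing about the signs or the geometry. For fixed $\fy$, it leaves out a set of $h$ of measure $O(\varrho^2)$.

The next theorem covers that set as well when the signs are equal. Let $\cS^\pm\subset\cH$ be the set of all data whose solutions converge to $\pm\vec Q[y]$ for some $y$. By Proposition \ref{prop:S} below, $\cS^\pm$ are embedded $C^1$ hypersurfaces, with decay on one side and blow-up on the other. Some statements need the condition
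\begin{equation}\label{H}
 N=1,\qquad\text{or}\quad N=2,\ p\le5,\qquad\text{or}\quad N\ge3,\ p\le\tfrac N{N-2},
\end{equation}
which includes the cubic equation for $N\le3$.

\begin{theorem}\label{thm:merge}
In Theorem \ref{thm:main}, let $\s_k=+1$ for all $k$.
\begin{enumerate}
\item If $K=2$, every solution from $\cU$ decays, blows up, or lies in $\cS^+\cup\cS^-$.
\item If $K=2$ and \eqref H holds, then $\cS^\pm\cap\cU$ are closed in $\cU$. For every point $y$ of the segment $[z_1,z_2]$ at distance at least $1$ from its ends, some solution \eqref{data} with $\fy=0$ converges to $+\vec Q[y]$. For the midpoint one can take $h_1=h_2$.
\item Let $K$ be arbitrary, $\al\ge1$, $N\le3$, and assume \eqref H. Then every solution from $\cU$ decays, blows up, or lies in $\cS^+$. A segment in $\cU$ along which $\fy$ is fixed and all $h_k$ are non-decreasing meets $\cS^+$ at most once, and then passes transversally from decay to blow-up. In particular, $\cS^+\cap\cU$ is a $C^1$ graph in the direction $h=(1,\dots,1)$.
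\end{enumerate}
\end{theorem}

A merging solution was found in \cite[Section 13.3]{IN} for even data on $\R$, with the sign of the limit undetermined. Part (2) gives merger to $+Q$, also in higher dimensions.

One would like to take $\varrho=0$ in Theorem \ref{thm:main}, at least for the description of the decaying set near a repulsive multi-soliton. This fails already for three solitons on the line.

\begin{theorem}\label{thm:cusp}
Let $N=1$, $2<p<3$, $\al\ge1$, and let $u$ be an asymptotic 3-soliton. There is a nonzero $\ell\in\cH^*$ with the following property. For every $\epsilon>0$, all sufficiently small $\psi\ne0$ with $|\ell\psi|\ge\epsilon\|\psi\|_\cH$ give data $\vec u(0)+\psi$ that blow up.
\end{theorem}

Such $u$ exist by \cite[Theorem 1.3]{CMY}. Thus the decaying set contains no small open cone with vertex $\vec u(T)$, for any $T$, and it is not the corner cut out by three transversal hypersurfaces. If Theorem \ref{thm:main} held with $\varrho=0$, then for large $T$ the set $\{b_1,b_2,b_3<0\}$ would contain such a cone.

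\subsection{Difficulties and ideas}
The central problem, identified in \cite{IN}, is to control the direction of the vector of unstable modes under soliton interactions of size $1/t$. We take two ideas from that paper. One is that the symmetry of an opposite pair makes the non-scalar part of the interaction integrable. The other is to study a collapse by localization and finite speed of propagation.

For $p\le2$ the expansions through $f''$ in \cite{IN} are not available. We instead compare a solution with its reflection about the \emph{current} midpoint of the solitons. The difference has no translation component at that time, so a cone argument shows that it is exponentially small. Any H\"older continuity of $f'$ then suffices. The other couplings only need to be square summable, as in the theorem of Hartman and Wintner \cite{HW}. Measuring differences in $X$ removes the restriction on the dimension.

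For general $K$ and $\s$, the solitons hardly move during a time $e^{cD_z}$, in which a perturbation of size $\varrho$ becomes macroscopic. This gives a comparison between pairs of solutions, and $G_k$ is then defined as a Lipschitz envelope of the set of global solutions.

Collisions are treated by compactness and, for $\al\ge1$, by the classical positivity of the fundamental solution of the telegraph equation. The latter plays the role of the maximum principle in threshold results for parabolic equations such as \cite{FP}.

For three solitons, the middle unstable mode outgrows the outer ones by a factor $t^\beta$, while the coupling between them has size $t^{-\om}$ with $\om=(p+1)/2$. We compute
\begin{equation}\label{beta}
 \beta=\frac{\al\om(\om-1)}{\sqrt{\al^2+\om^2-1}} .
\end{equation}
Hence $\int^\infty t^{\beta-\om}dt$ diverges exactly when $\al\ge1$, and then the middle mode dictates the signs of the other two. So the kind of rotation illustrated by a model ODE in \cite[Section 1.2]{IN} does occur for \eqref{NLKG}.

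\subsection{What remains open}
We do not describe the exceptional set for mixed signs with $K\ge3$, nor for equal signs beyond Theorem \ref{thm:merge}. Outside the range of its part (3), we do not exclude further components of $\cS^\pm$ in the exceptional set of a positive pair. We also do not decide whether the cusp occurs for $\al<1$.

\subsection{Structure of the paper}
Sections \ref{s:basic} and \ref{s:exp} contain the Cauchy theory and the expansions. Sections \ref{s:near} and \ref{s:col} describe one solution, first near the multi-soliton and then through the collapses. Section \ref{s:diff} compares two solutions. The three theorems are proved in Sections \ref{s:class}, \ref{s:merge} and \ref{s:three}.

\subsection{Notation}
Constants $C,c,\mu,\te>0$ and those in $\lec$, $\sim$ depend only on $N,\al,p,K$ unless stated otherwise. The exponents $\mu,\te$ are small and may be decreased finitely many times. The $L^2$ inner product is $\LR{\cdot,\cdot}$, and $\|\cdot\|_r$ is the $L^r(\R^N)$ norm. Superscripts $1,2$ on an element of $X$ denote its components. We write $\cH(\Omega):=H^1(\Omega)\times L^2(\Omega)$, and for given $\s,z$,
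\[
 Q_k:=\s_kQ[z_k],\quad Q_\Sigma=Q_\Sigma[z]:=\textstyle\sum_kQ_k,\quad \phi_k:=\phi[z_k],\quad Y_k:=Y[z_k],\quad\pi_k:=\pi[z_k].
\]

\section{Basic properties of the equation and the ground state}\label{s:basic}
We use the following standard facts; see \cite{Kw,CGNT}. Every positive $H^1$ stationary solution is a translate of $Q$. We have $Q(x)=g(|x|)$, where $g(r)$ and $-g'(r)$ are both $(c+o(1))r^{-(N-1)/2}e^{-r}$, and each derivative of $Q$ is $O(Q)$. The kernel of $L$ is spanned by the $\p_jQ$, and its essential spectrum is $[1,\infty)$. The function $\phi$ is radial, and it and its derivatives are $O(e^{-\om|x|})$, where $\om:=\sqrt{1+\nu_0^2}>1$.

\subsection{The Cauchy problem}
Equation \eqref{NLKG} is locally well-posed in $\cH$, with an existence time depending only on the norm, and has propagation speed one. This is the theory of \cite{GV}, in which the damping is a bounded linear perturbation. We recall the estimates on a time interval $I$ of bounded length. Put
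\[
 (q,q_1,r):=\Big(\tfrac{2(N+1)}{N-1},\tfrac{N+1}2,\tfrac{2(N+1)}{N-2}\Big)\ \ (N\ge3),\qquad (q,q_1,r):=(4,2,2p)\ \ (N\le2).
\]
Then $1/q_1+2/q=1$ and $r>(p-1)q_1$. For $N\le2$, let $\|v\|_S:=\|\vec v\|_{L^\infty_t\cH}$ and $S':=L^1_tL^2_x$. For $N\ge3$, add to $\|v\|_S$ the norms of $L^r_{t,x}$, $L^q_tB^{1/2}_{q,2}$ and, if $p>2$, $L^p_tL^{2p}_x$, and let $S':=L^1_tL^2_x+L^{q'}_tB^{1/2}_{q',2}$. For bounded $V$,
\begin{equation}\label{Str}
 \|v\|_S\lec\|\vec v(0)\|_\cH+\|(\cD-V)v\|_{S'},\qquad \|f(v)\|_{S'}\lec\|v\|_S^{1+\te}\quad\text{if }\|v\|_S\le1 .
\end{equation}
For the second estimate with $N\ge3$, split $f=f_0+f_1$ with $|f_0(v)|\lec|v|^{1+\te}$ and $|f_1'(v)|\lec|v|^{4/(N-2)}$, and put the two terms in the two parts of $S'$. Solutions bounded in $\cH$ on $I$ are bounded in $S$.

For differences we use, on $I\times\R^N$, the spaces $P:=L^{q_1}+L^\infty$, $Z:=L^q\cap L^2$ and $Z^*=L^{q'}+L^2$. We have $\|Vw\|_{Z^*}\lec\|V\|_P\|w\|_Z$. Apply the Strichartz estimate, or $H^{1/2}\subset L^4$ if $N\le2$, on subintervals where the $L^{q_1}$ part of $V$ is small. This gives, in both time directions,
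\begin{equation}\label{StrX}
 \|\vec w\|_{L^\infty_tX}+\|w\|_Z\le C(\|V\|_P)\big(\|\vec w(0)\|_X+\|(\cD-V)w\|_{Z^*}\big).
\end{equation}
So the propagator of $\cD-V$ is invertible on $X$ and locally Lipschitz in $V\in P$. Moreover, $|f'(\ti u)-f'(u)|\lec|\ti u-u|^\te(|u|+|\ti u|)^{p-1-\te}$, and $\te/2+(p-1-\te)/r\le1/q_1$ for small $\te$. Hence on bounded sets of $L^r_{t,x}$,
\begin{equation}\label{Holder}
 \|f'(\ti u)-f'(u)\|_P\lec\|\ti u-u\|_{L^\infty_tL^2_x}^\te .
\end{equation}
The difference $w=\ti u-u$ of two solutions satisfies $\cD w=Vw$ with $V=\int_0^1f'(u+sw)ds\ge0$. Thus \eqref{StrX} and \eqref{Holder} prove the following.

\begin{lemma}\label{lem:flow}
Let $u,\ti u$ be solutions bounded by $M$ in $\cH$ on $[0,T]$, and let $w=\ti u-u$. Let $U,\ti U$ be the propagators of $\cD-f'(u)$ and $\cD-f'(\ti u)$ from $0$ to $t\le T$. With constants depending on $M$ and $T$,
\[
 \|U^{\pm1}\|_{X\to X}\lec1,\quad \|\ti U-U\|_{X\to X}\lec\|\vec w(0)\|_X^\te,\quad\|\vec w(t)-U\vec w(0)\|_X\lec\|\vec w(0)\|_X^{1+\te}.
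\]
\end{lemma}

\subsection{Dynamics below the ground state}
Let $K_0(u):=\|u\|_{H^1}^2-\|u\|_{p+1}^{p+1}$ and $\cP:=\LR{u,\p_tu}+\al\|u\|_2^2$. Then
\begin{equation}\label{virial}
 \p_t\cP=\|\p_tu\|_2^2-K_0(u)=\tfrac{p+3}2\|\p_tu\|_2^2+\tfrac{p-1}2\|u\|_{H^1}^2-(p+1)E(\vec u).
\end{equation}
If $u\ne0$ and $K_0(u)\le0$, then $\frac{p-1}2\|u\|_{H^1}^2\ge(p+1)E(\vec Q)$, by the variational characterization of $Q$. Consequently $\{E<E(\vec Q)\}$ splits into two open invariant sets, given by $K_0\ge0$ and $K_0<0$; see \cite{PS}.

\begin{lemma}\label{lem:below}
Let $\|\vec u(0)\|_\cH\le M$ and $E(\vec u(0))<E(\vec Q)-\epsilon$.
\begin{enumerate}
\item If $K_0(u(0))\ge0$, then $\|\vec u(t)\|_\cH\le Ce^{-c\epsilon t}\|\vec u(0)\|_\cH$ for all $t\ge0$.
\item If $K_0(u(0))<0$, then $u$ blows up before a time depending only on $M$ and $\epsilon$.
\end{enumerate}
Every global solution, of any energy, satisfies $E\ge0$ and $\cP\le\frac{p+1}{p-1}(1+2\al)E$ at all times.
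\end{lemma}
\begin{proof}
Part (1) and the bound on $\cP$ are \cite[Lemmas 2.1 and 2.2]{IN}, which hold for all $N$ and $1<p<p^\star(N)$. Part (2) is Levine's concavity argument. Put $y:=\frac12\|u\|_2^2+\al\int_0^t\|u\|_2^2$ and $B:=\|\p_tu\|_2^2+2\al\int_0^t\|\p_tu\|_2^2$. Then $y'=\cP$, and \eqref{energy}, \eqref{virial} and the Cauchy-Schwarz inequality give
\[
 y''\ge\tfrac{p+3}2B+\epsilon,\qquad (y'-\al\|u(0)\|_2^2)^2\le2yB .
\]
So after a time $t_1(M,\epsilon)$ we have $y'\ge1$ and $yy''\ge(1+c)y'^2$. Then $y^{-c}$ is concave, and the life span is at most $t_1+y(t_1)/(cy'(t_1))$. This is bounded because $y(t_1)\le y(0)+t_1y'(t_1)$. Finally, $E<0$ implies $K_0<0$.
\end{proof}

Let $\Omega_\rho$ be the set of points at distance more than $\rho$ from a given finite set. A cut-off, part (1) and finite speed of propagation show that if $\|\vec u(0)\|_{\cH(\Omega_\rho)}$ is below a small constant, then
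\begin{equation}\label{ext}
 \|\vec u(t)\|_{\cH(\Omega_{\rho+1+t})}\lec e^{-\mu t}\|\vec u(0)\|_{\cH(\Omega_\rho)}
\end{equation}
as long as $u$ exists.

\section{Expansion around multi-solitons}\label{s:exp}
Throughout this section $D_z$ is large.

\subsection{The linear flow}
The \emph{components} $(a,\xi,\ga)$ of $\psi\in X$ at $z$ are defined by
\[
 a_k:=\pi_k\psi,\quad \xi_k:=\frac{\LR{\psi^2+2\al\psi^1,\na Q[z_k]}}{2\al\|\p_1Q\|_2^2},\quad \ga:=\psi-\sum_k\big(a_kY_k+\xi_k\cdot\na\vec Q[z_k]\big).
\]
Then $\|\psi\|\sim|a|+|\xi|+\|\ga\|$, both in $\cH$ and in $X$. Let $V_z:=\sum_kf'(Q_k)$, and let $T_z(t)$ be the propagator of $\cD-V_z$.

\begin{lemma}\label{lem:lin}
There is $\tau>0$ with $\la:=e^{\nu\tau}\ge4$ such that the following holds in either norm, for any number of solitons from $0$ to $K$. If $\psi$ has components $(a,\xi,\ga)$ at $z$, and $\psi'$ has components $(a',\xi',\ga')$ at $z'$, where $|z'-z|\le1$, then
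\[
 |a'-\la a|+|\xi'-\xi|+\big(\|\ga'\|-\tfrac14\|\ga\|\big)_+\lec\|\psi'-T_z(\tau)\psi\|+\big(|z'-z|+e^{-\te D_z}\big)\|\psi\|.
\]
\end{lemma}
\begin{proof}
It suffices to take $z'=z$ and $\psi'=T_z(\tau)\psi$. Let $T^k$ be the propagator over time $\tau$ with the potential $f'(Q_k)$, and $T^0$ the free one. By the spectral theorem for $L$, we have $T^0=O(e^{-\mu\tau})$ and $T^k=B_k+O(e^{-\mu\tau})$, where $B_k\psi:=\la a_kY_k+\xi_k\cdot\na\vec Q[z_k]$.

Truncate each potential at distance $D_z/4$ from its center. When $D_z>2\tau$, every term of the Duhamel series that contains two different truncated potentials vanishes, by finite speed of propagation. Therefore
\[
 T_z(\tau)=T^0+\sum_k(T^k-T^0)+O_\tau(e^{-\te D_z})=\sum_kB_k+O(e^{-\mu\tau})+O_\tau(e^{-\te D_z}).
\]
By Duhamel's formula, $Y_k$ and $\na\vec Q[z_k]$ are eigenvectors of $T_z(\tau)$, and the functionals $a_k,\xi_k$ are eigenvectors of its adjoint, up to $O_\tau(e^{-\te D_z})$. The two families are biorthogonal up to the same error. Modulo $O_\tau(e^{-\te D_z}\|\psi\|)$, we thus have $(a',\xi',\ga')=(\la a,\xi,T_z(\tau)\ga)$ and $B_k\ga=0$. It remains to fix $\tau$ large.
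\end{proof}

We write $T_z:=T_z(\tau)$ and $I_n:=[n\tau,(n+1)\tau)$, and call the time $n\tau$ \emph{step $n$}.

\subsection{Soliton interactions}
Let $p_1:=\min(1,p/2)$ and $p_2:=\min(3/2,(p+1)/2)$, and fix $\ka$ with $1<2\ka<\min(p_2,\om)$. Then $\ka<p_1$, and $J:=\sum_{k\ne l}|Q_kQ_l|$ satisfies
\[
 \|J^{p_1}\|_2^2+\|J^{p_2}\|_1\lec e^{-2\ka D_z}=o(g(D_z)).
\]

\begin{lemma}
For $u=Q_\Sigma+v$ and each $k$, we have pointwise
\begin{align}
 |f(Q_\Sigma)-\textstyle\sum_lf(Q_l)|&\lec J^{p_1},\label{i1}\\
 |F(Q_\Sigma)-\textstyle\sum_lF(Q_l)-\sum_{j\ne l}f(Q_j)Q_l|&\lec J^{p_2},\label{i2}\\
 |Q_k|\,|f'(u)-f'(Q_k)|&\lec J^{p_1}+|v|+1_{p>2}|Q_k||v|^{p-1},\label{i3}\\
 |Q_k|\,|f(u)-\textstyle\sum_lf(Q_l)-f'(Q_k)(u-Q_k)|&\lec J^{p_2}+|v|^2+|v|^{p+1}.\label{i4}
\end{align}
\end{lemma}
\begin{proof}
Let $A\ge B$ be the two largest of the $|Q_l(x)|$. Then $J\sim AB$, so $A^{p-1}B\lec J^{p_1}$ and $A^{p-1}B^2+AB^p\lec J^{p_2}$. Expansion around the largest term gives \eqref{i1} and \eqref{i2}.

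If $|Q_k|=A$, then $s:=|u-Q_k|\lec B+|v|$. By homogeneity and Taylor's formula, the left sides of \eqref{i3} and \eqref{i4} are bounded by constants times
\[
 A^{p-1}s+1_{p>2}As^{p-1}\qquad\text{and}\qquad A^{p-1}s^2+1_{p>2}As^p+AB^p .
\]
If $|Q_k|\le B$, they are bounded by constants times
\[
 A^{p-1}B+1_{|v|>A}|Q_k||v|^{p-1}\qquad\text{and}\qquad A^{p-1}B(B+|v|)+B|v|^p+AB^p .
\]
For $p\le2$ and $|v|>A$ we have $|Q_k||v|^{p-1}\lec|v|$. The rest follows from Young's inequality.
\end{proof}

\subsection{Modulation and energy}
If $\vec u$ is close to $\vec Q_\Sigma[z^0]$, the implicit function theorem gives a locally unique $z$ such that
\begin{equation}\label{mod}
 \vec u=\vec Q_\Sigma[z]+v,\qquad v\text{ has components }(a,0,\ga)\text{ at }z .
\end{equation}
The shift $|z-z^0|$ is bounded by a constant times the $\xi$-component of $\vec u-\vec Q_\Sigma[z^0]$ at $z^0$. Since $\pi_k\na\vec Q_k=0$, it changes $a$ only to second order. We put
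\[
 d:=\|v\|_\cH+e^{-\ka D_z}.
\]
Along a solution, $z$ is $C^1$. Differentiating $\LR{v^2+2\al v^1,\na Q_k}=0$ and using $L\na Q=0$, we get
\[
 2\al\|\p_1Q\|_2^2\,\dot z_k=-\LR{f(u)-\textstyle\sum_lf(Q_l)-f'(Q_k)v^1,\na Q_k}+O(d|\dot z|).
\]
By \eqref{i4} and an integration by parts, this becomes
\begin{equation}\label{zdot}
 2\al\|\p_1Q\|_2^2\,\dot z_k=\sum_{l\ne k}\LR{f(Q_k),\na Q_l}+O(d^2).
\end{equation}
By radial symmetry and dominated convergence, $\LR{f(Q_k),\na Q_l}$ points in the direction $\s_k\s_l(z_l-z_k)$ and has length $\sim g(|z_k-z_l|)$. It is antisymmetric in $k,l$.

The energy is $C^2$, and $\frac12\LR{E''(\vec Q)Y,Y}=\frac12(\nu^2-\nu_0^2)=-\al\nu$. So for small $d$, \eqref{i1} and \eqref{i2} give
\begin{equation}\label{Eexp}
 E(\vec u)\le KE(\vec Q)-\sum_{k<l}\LR{f(Q_k),Q_l}-\tfrac{\al\nu}2|a|^2+C\|\ga\|_\cH^2+Ce^{-2\ka D_z}.
\end{equation}
Here $\s_k\s_l\LR{f(Q_k),Q_l}\sim g(|z_k-z_l|)$. For $K=1$ we also have
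\begin{equation}\label{Kexp}
 K_0(u)=-(p-1)\LR{Q^p,\phi}\s_1a+O(\|\ga\|_\cH)+o(|a|).
\end{equation}

\section{Dynamics near multi-solitons}\label{s:near}
A \emph{broken solution} solves \eqref{NLKG} on each $I_n$ and may jump between these intervals. Let $z_n,v_n,a_n,\ga_n,d_n$ be the quantities in \eqref{mod} at step $n$, and let $D_n:=D_{z_n}$. The individual centers are $z_{k,n}$. Let $\iota_n$ be $e^{-\ka D_n}$ plus the size of the jump at step $n+1$. All norms in this section are those of $\cH$.

\begin{lemma}\label{lem:step}
If $d_n+\iota_n$ is small, then $u$ exists on $I_n$, $\|u-Q_\Sigma[z_n]\|_{S(I_n)}\lec d_n$, and
\begin{equation}\label{step}
 |a_{n+1}-\la a_n|+|z_{n+1}-z_n|+\big(\|\ga_{n+1}\|-\tfrac14\|\ga_n\|\big)_+\le o(1)\|v_n\|+C\iota_n,
\end{equation}
where $o(1)\to0$ as $d_n\to0$. Suppose that $\de\le\eta\ll1$, $\|v_0\|\lec\de$, and that $\iota_n\le\de$, $|a_n|<\eta$ for $n<m$. Then for $n\le m$ we have $\|v_n\|\lec\eta$, $\|\ga_n\|\le C\de+o(\eta)$, and
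\begin{equation}\label{vbound}
 \|v_n\|\lec2^{-n}\de+2^{n-m}|a_m|+\sum_{j<m}2^{-|n-j|}\iota_j .
\end{equation}
\end{lemma}
\begin{proof}
Freeze $z=z_n$ and put $w=u-Q_\Sigma$. We have $\|f'(Q_\Sigma)-V_z\|_\infty\lec e^{-\te D_z}$ and
\[
 |f(Q_\Sigma+w)-f(Q_\Sigma)-f'(Q_\Sigma)w-f(w)|\lec|w|^{1+\te}+1_{p>2}|w|^p .
\]
With \eqref{Str} and \eqref{i1}, this gives $\|(\cD-V_z)w\|_{S'}\le o(1)\|w\|_S+Ce^{-\ka D_z}$ while $\|w\|_S$ is small. A continuity argument yields $\|w\|_S\lec d_n$. It also shows that $\vec w((n+1)\tau)-T_zv_n$ is bounded by the right side of \eqref{step}. By Lemma \ref{lem:lin}, the same bound holds for the $\xi$-component of $\vec w((n+1)\tau)$, hence for $z_{n+1}-z_n$ and $v_{n+1}-T_zv_n$. Lemma \ref{lem:lin} now gives \eqref{step}.

The first two bounds follow by induction. Iterating \eqref{step} forward for $\ga$ and backward for $a$, we get
\[
 \|v_n\|\lec4^{-n}\de+4^{n-m}|a_m|+\sum_{j<m}4^{-|n-j|}\big(o(1)\|v_j\|+\iota_j\big).
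\]
Since $4^{-|\cdot|}*2^{-|\cdot|}\lec2^{-|\cdot|}$, iterating this inequality proves \eqref{vbound}.
\end{proof}

We record one more consequence of \eqref{step}. Let $0<\vartheta\le1$, and let $d_n$ and $\iota_n/|a_n|$ be small depending on $\vartheta$. Then
\begin{equation}\label{cone}
 |a_n|\ge\vartheta\|\ga_n\|\implies|a_{n+1}-\la a_n|\le|a_n|,\quad|a_{n+1}|\ge\vartheta\|\ga_{n+1}\|.
\end{equation}
The next two lemmas concern solutions without jumps.

\begin{lemma}\label{lem:pair}
Let $K=2$, $\s_1\s_2=-1$, $\|v_0\|\lec\de\ll1$ and $D_0\gec1/\de$. Suppose that $|a_n|<\de$ for $n<n_0\le\infty$, and let $\bar z_n:=(z_{1,n}+z_{2,n})/2$. Then up to step $n_0$,
\[
 D_n\ge D_0-1,\qquad \sum_nd_n^2\lec\de^2,\qquad |z_{n+1}-z_n|\lec d_n,\qquad|\bar z_{n+1}-\bar z_n|\lec d_n^2 .
\]
If $n_0=\infty$, then $u$ is an asymptotic 2-soliton.
\end{lemma}
\begin{proof}
Let $m\le n_0$ be finite, with $D_n\ge D_0-1$ for $n<m$. The increments of $D_n$ are small, so the sum in \eqref{vbound} is $O(e^{-\ka D_n})$. Hence
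\[
 d_n^2\lec(4^{-n}+4^{n-m})\de^2+e^{-2\ka D_n}.
\]
Fix $\ka'\in(1,2\ka)$. By \eqref{zdot}, we have $|\bar z_{n+1}-\bar z_n|\lec d_n^2$ and
\[
 D_{n+1}-D_n\ge ce^{-\ka'D_n}-C(4^{-n}+4^{n-m})\de^2 .
\]
Adding the partial sums of the last term to $D_n$ produces an increasing sequence $D_n'=D_n+O(\de^2)$ with $e^{\ka'D'_{n+1}}\ge e^{\ka'D_n'}+c$. Thus $D_m\ge D_0-1$, which continues the induction, and $e^{\ka'D_n}\gec e^{\ka'D_0}+n$. Since $2\ka>\ka'$, it follows that $\sum e^{-2\ka D_n}\lec\de^2$. If $n_0=\infty$, letting $m\to\infty$ gives $d_n\to0$.
\end{proof}

For $p>2$, the non-existence of asymptotic multi-solitons with equal signs is due to \cite{CMYZ,CD}. We need the following version.

\begin{lemma}\label{lem:same}
Let $K\ge2$, let all signs be equal, and let $d_0$ be small. Then $E(\vec u(t))<KE(\vec Q)$ at some time $t\ge0$ in the life span.
\end{lemma}
\begin{proof}
Otherwise \eqref{Eexp} gives $|a_n|^2+g(D_n)\lec\|\ga_n\|^2$ as long as $d_n$ is small. The right side of \eqref{step} is then $o(\|\ga_n\|)$. By induction, $\|\ga_n\|\le2^{-n}\|\ga_0\|$ and $|z_n-z_0|\le1$ for all $n$. This contradicts $g(D_n)\lec\|\ga_n\|^2$.
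\end{proof}

\section{Collapse of multi-solitons}\label{s:col}
We fix parameters
\[
 0<\de\ll\eta\ll\eta_1\ll\e\ll\eta_0\ll1,
\]
each sufficiently small depending on those to its right. The number $\eta_0$ counts as a constant. Let $\vec u(0)\in\cU$ and $D:=D_z>1/\de$. Choose $R\in\tau\N$ with $|R-D/20|\le\tau$. Put $\iota:=e^{-c_1D}$ with a small constant $c_1$, and choose $H\sim\iota^{-\te/2}$ with $H\tau\in R\N$. Then $H\iota^\te\ll\de^2$ and $H\gg R\gg|\log\de|$.

We attach to soliton $k$ a center $\z_{k,n}$ and an unstable coordinate $h_{k,n}$ at each step. There are two versions of the construction. Version (a) is for an opposite pair, and version (b) is for arbitrary $K$ and $\s$.

\emph{First stage.} In version (a), let $n_0\le\infty$ be the first step with $|a_n|\ge\e\de/2$. For $n<n_0$, put $\z_{k,n}:=z_{k,n}$ and $h_{k,n}:=\s_ka_{k,n}$. In version (b), put $n_0:=0$.

\emph{Second stage.} We describe it for $n_0=0$. If $0<n_0<\infty$, we start from step $n_0$ and replace $z$ by $z_{n_0}$, which Lemma \ref{lem:pair} allows. Let $\chi_k$ be a smooth cut-off, equal to $1$ on $B(z_k,5R)$ and supported in $B(z_k,6R)$. On each interval $[jR,(j+1)R)$, let $u_k$ be the solution with
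\[
 \vec u_k(jR)=\chi_k\vec u(jR).
\]
Thus $u_k$ is a broken solution. Decompose it as in \eqref{mod} around one soliton:
\[
 \vec u_k(n\tau)=\s_k\vec Q[\z_{k,n}]+v_{k,n},\qquad h_{k,n}:=\s_k\pi[\z_{k,n}]v_{k,n}.
\]
Soliton $k$ \emph{exits} at the first step $n_k\le\infty$ with $|h_{k,n}|\ge\eta$. The exit is \emph{upward} or \emph{downward} according to the sign of $h_{k,n}$. The soliton is \emph{alive} at the steps $n<n_k$.

If at most one soliton is alive at step $2H$, we call it $k$ (any $k$ if none is alive) and stop cutting at step $3H$. From then on we put $u_k:=u$ and $u_l:=0$ for $l\ne k$. For $K=1$ we simply take $u_1:=u$, $\iota:=0$ and $H:=\infty$.

Let $n^*\le\infty$ be the step of the first upward exit, with one exception. If there has been no upward exit up to step $2H$, and at least two solitons are alive there, we put $n^*:=2H$.

\begin{prop}\label{prop:col}
The construction is defined up to step $n^*$, and $\|\vec u(t)\|_\cH\le C$ for $t\le n^*\tau$. The exception does not occur in version \textup{(a)}. Moreover, the following hold.
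\begin{enumerate}
\item For $n\le\min(n_k,n^*)$ and $\z=\z_{k,n}$, we have $\vec u(n\tau)=\s_k\vec Q[\z]+v+\psi$ with $\|v\|_\cH\lec\eta$, $\s_k\pi[\z]v=h_{k,n}$ and $\|\psi\|_{\cH(B(\z,R))}\le\iota$.
\item If $h_{k,n}\ge\eta/2$ for such an $n$, then $u$ blows up. If $h_{k,n}\le-\eta/2$ and $n<\min(n_k,n^*)$, then $h_{k,n+1}\le-\eta$.
\item If $|h_k|\ge\e\de$, then $h_{k,n}$ has the sign of $h_k$, and $|h_{k,n}|\ge2^{n-1}\e\de$, for $n\le\min(n_k,n^*)$.
\item In version \textup{(b)}, if soliton $l$ exits downward by step $H$ and $n^*\ge2H$, then $\|\vec u(2H\tau)\|_{\cH(B(z_l,R))}\lec\iota$.
\item Let $n_0<\infty=n^*$. If all solitons exit, then $u$ decays. Otherwise exactly one soliton $k$ never exits, and $\vec u(t)\to\s_k\vec Q[y]$ exponentially, with $|y-\z_{k,n_0}|\lec\de$.
\item There are decreasing sets $A_n\subset\{1,\dots,K\}$ such that $\z_n:=(\z_{k,n})_{k\in A_n}$ satisfies $D_{\z_n}\ge D/2$ and
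\begin{equation}\label{sum1}
 \sum_{n_0\le n<n^*}\Big(\|f'(u)-V_{\z_n}\|_{P(I_n)}+e^{-\te D_{\z_n}}+\sum_{k\in A_{n+1}}|\z_{k,n+1}-\z_{k,n}|\Big)\le C.
\end{equation}
For each $k$, summing over $n_0\le n<\min(n_k,n^*)$, we also have
\begin{equation}\label{sum2}
 \sum_n\Big(\big\|\big(f'(u)-f'(Q[\z_{k,n}])\big)\phi[\z_{k,n}]\big\|_{Z^*(I_n)}+|\z_{k,n+1}-\z_{k,n}|\Big)\lec\eta^\te .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:pair} covers the first stage, so we shift time and assume $n_0=0$. Let $n_k'$ be the first step with $|h_{k,n}|\ge\eta_0$. We run the construction beyond $n^*$, up to the first $n_l'$ at which $h_{l,n}$ is positive. If two solitons are alive at step $2H$, we stop at step $3H$ at the latest.

\emph{Gluing.} Define $\Omega_\rho$ with respect to $\{z_1,\dots,z_K\}$. Assume inductively that $\|\vec u(jR)\|_{\cH(\Omega_R)}$ is small enough for \eqref{ext} at all cutting times so far. For $j=0$ this norm is $O(\de)$.

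Each $u_k$ is supported in $B(z_k,7R)$ and equals $u$ on $B(z_k,4R)$. Apply \eqref{ext} to $u$ and to the $u_k$, with $\rho=R$ on one interval and $\rho=2R+1$ on the next. It follows that the jumps caused by cutting are $O(e^{-\mu R})$, and that
\begin{equation}\label{glue}
 \|\vec u(t)-\textstyle\sum_k\vec u_k(t)\|_\cH\lec\de e^{-\mu t}+e^{-\mu R}.
\end{equation}
In particular, $u$ exists as long as all the $u_k$ stay bounded. The left side of \eqref{glue} vanishes once we stop cutting.

\emph{The pieces.} Lemma \ref{lem:step} applies to $u_k$, with $\iota_n\lec\iota$ for $n<3H$ and $\iota_n=0$ afterwards. The jump at step $3H$ is checked below. For finite $m\le n_k'$, \eqref{step} and \eqref{vbound} give
\begin{equation}\label{piece}
 \sum_{n\le m}\|v_{k,n}\|_\cH^\te+\sum_{n<m}|\z_{k,n+1}-\z_{k,n}|^\te\lec\de^\te+|h_{k,m}|^\te ,
\end{equation}
with a constant independent of $\eta_0$. In particular, $|\z_{k,m}-z_k|\lec\de+|h_{k,m}|\lec\eta_0$.

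By \eqref{cone}, once $|h_{k,n}|\ge\eta/2$, the sequence $h_{k,n}$ keeps its sign and at least doubles at each step until $n_k'$. The same is true from the start if $|h_{k,0}|\gec\e\de$, by taking $\vartheta\sim\e$ until the exit. Since $h_{k,0}=h_k+O(\de^2)$, this proves (3) and the second part of (2). It also shows that in version (a) some soliton exits within $O(|\log\de|)$ steps, so the exception does not occur there.

At step $n_k'$, the $\ga$-component of $v_{k,n}$ is $o(\eta_0)$. So \eqref{Eexp} and \eqref{Kexp} give
\begin{equation}\label{exit}
 E(\vec u_k)\le E(\vec Q)-c\eta_0^2,\qquad h_{k,n}K_0(u_k)<0 .
\end{equation}
Suppose that $h_{k,n}<0$. A jump of size $O(\iota)$ does not leave the component $K_0\ge0$ of $\{E<E(\vec Q)-c\eta_0^2/2\}$. Applying Lemma \ref{lem:below}(1) between the jumps, which are a time $R$ apart, we get
\begin{equation}\label{down}
 \|\vec u_k(t)\|_\cH\lec e^{-c(t-n_k'\tau)}+\iota e^{-c(t-3H\tau)_+}\qquad(t\ge n_k'\tau).
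\end{equation}
This proves (4). With \eqref{glue}, it also shows that the jumps at step $3H$ are $O(\iota)$.

\emph{Closing the induction.} Let $t=(j+1)R$. If $t\le n_k'\tau$, then $\vec u_k(t-0)$ is $O(\eta_0)$ outside $B(z_k,R)$, by \eqref{piece}. If $0<t-n_k'\tau\le R/2$, the same follows from \eqref{ext} started at step $n_k'$. In the remaining case we use \eqref{down}. By \eqref{glue}, the induction hypothesis holds at time $t$, provided that $\eta_0$ is small.

\emph{Blow-up.} If $h_{k,n}\ge\eta/2$, then within $O(|\log\eta|)$ steps some $u_l$ satisfies \eqref{exit} with $K_0<0$. If $u_l=u$, we apply Lemma \ref{lem:below}(2). Otherwise $\chi_l\vec u$ differs from $\vec u_l$ by $O(\de)$ at that time. By the same lemma, the solution with data $\chi_l\vec u$ blows up within a time $C\ll R$. It stays small outside $B(z_l,4R)$ by \eqref{ext}, and it equals $u$ inside. Hence $u$ blows up.

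\emph{The remaining claims.} Part (1) holds with $\psi=\vec u-\vec u_k$. Part (5) follows from \eqref{down} and from \eqref{vbound} with $m\to\infty$. For (6), let $A_n:=\{k: n<n_k'\}$, which has at most one element after step $3H$. Then \eqref{sum1} follows from \eqref{Holder}, \eqref{glue}, \eqref{piece} and \eqref{down}. For \eqref{sum2}, use \eqref{Holder} and \eqref{piece} on the region where $u=u_k$. The rest of space contributes $O(\iota)$ for each $n<3H$, and nothing later.
\end{proof}

In version (b), we call $u$ \emph{undecided} if there is no upward exit up to step $H$ and at least two solitons are alive at step $H$. We put $n_\dagger:=H$ if $u$ is undecided, and $n_\dagger:=n^*$ in all other cases. In those cases, $n_\dagger$ is either infinite or the step of an upward exit.

\section{Difference estimates}\label{s:diff}
All norms in this section are those of $X$, of $X^*$, or of operators on $X$. The symbol $o(1)$ denotes a quantity that becomes arbitrarily small when $\eta$, and then $\de$, are chosen small.

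\subsection{The linearized flow}
Let $U_{n,m}$ be the propagator of $\cD-f'(u)$ from step $m$ to step $n$, and let $U_n:=U_{n+1,n}$.

\begin{prop}\label{prop:lin}
There are numbers $\la_n\in[3,2\la]$, equal to $\la$ for $n\ge n_0$, such that $\La_n:=\prod_{j<n}\la_j$ satisfies
\begin{align}
 \|U_{n,m}\|&\le C\La_n/\La_m&&(m\le n\le n^*),\label{L1}\\
 \|\La_n^{-1}\pi[\z_{k,n}]U_{n,0}-\pi[z_k]\|&=o(1)&&(n\le\min(n_k,n^*)).\label{L2}
\end{align}
If $n_0=\infty$, then $\La_n^{-1}\pi[\z_{k,n}]U_{n,0}$ converges in $X^*$ for $k=1,2$.
\end{prop}
\begin{proof}
It suffices to treat the two stages separately and compose the estimates, because the centers change by $O(\de)$ at the start of each stage. We will use the identity
\begin{equation}\label{pieq}
 (\p_t-\nu)\pi[y]\vec w=\frac{\LR{(V-f'(Q[y]))\phi[y],w}}{2(\nu+\al)}\qquad\text{if }\cD w=Vw .
\end{equation}

\emph{Second stage.} At step $n$, use the equivalent norm $|a|+|\xi|+\|\ga\|$ defined at $\z_n$. If $A_{n+1}=A_n$, Lemma \ref{lem:lin} shows that $U_n$ has norm at most $\la+Ce_n$, where $e_n$ is the summand in \eqref{sum1}. There are at most $K$ other steps. This proves \eqref{L1}. By \eqref{pieq}, the functional $\pi[\z_{k,n+1}]U_n-\la\pi[\z_{k,n}]$ is bounded by a constant times the summand in \eqref{sum2}. Telescoping and \eqref{L1} give \eqref{L2}.

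\emph{First stage: reflection.} Fix $n<n_0$, and let $\cR$ be the reflection $x\mapsto2\bar z_n-x$, acting on functions. Then $-\cR u$ is also a solution. Put $y_j:=-\cR\vec u(j\tau)-\vec u(j\tau)$. Lemma \ref{lem:pair} gives $|\bar z_j-\bar z_n|\lec\de^2$, so $\|y_j\|\lec\de$ for all $j\le n_0$. By Lemma \ref{lem:flow} and \eqref{Holder},
\[
 \|y_{j+1}-T_{z_j}y_j\|\le o(1)\|y_j\|.
\]
Apply Lemma \ref{lem:lin} to the components of $y_j$ at $z_j$. Both of the cones
\[
 \mathcal C_1:=\{|a|\ge|\xi|+\|\ga\|\},\qquad\mathcal C_2:=\{|a|+|\xi|\ge\|\ga\|\}
\]
are forward invariant. In $\mathcal C_1$, $|a|$ at least doubles at each step. Outside $\mathcal C_2$, $\|\ga\|$ is at least halved.

Since $-\cR Q_\Sigma[z_n]=Q_\Sigma[z_n]$, we have $y_n=-\cR v_n-v_n$, and its $\xi$-component vanishes. So either $y_n\in\mathcal C_1$, and then the same holds at all later steps, or $y_n\notin\mathcal C_2$, and then the same holds at all earlier steps. Therefore
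\begin{equation}\label{refl}
 \|y_n\|\lec\de(2^{-n}+2^{n-n_0}).
\end{equation}
The linearized propagator along $-\cR u$ is $\cR U_n\cR$, so Lemma \ref{lem:flow} gives $\|\cR U_n\cR-U_n\|\lec\|y_n\|^\te$.

\emph{First stage: the matrix of the unstable modes.} Write $Y_k,\pi_k,\phi_k,Q_k$ for the objects at $z_n$, and $Y_k',\pi_k'$ for those at $z_{n+1}$. Since $\phi\lec Q$, \eqref{i3} and Lemma \ref{lem:step} give $\|(f'(u)-f'(Q_k))\phi_k\|_{Z^*(I_n)}\lec d_n$. By \eqref{StrX} and \eqref{pieq},
\begin{equation}\label{eig}
 \|U_nY_k-\la Y_k'\|+\|\pi_k'U_n-\la\pi_k\|\lec d_n .
\end{equation}
Let $m_{kl}:=\pi_k'U_nY_l$ and $\la_n:=m_{11}=\la+O(d_n)$. Split $Y_l$ by a partition of unity on the unit scale. Finite speed of propagation gives, for $k\ne l$,
\[
 |m_{kl}|\lec\sum_{x\in\mathbb Z^N}e^{-\om|x-z_{k,n}|-\om|x-z_{l,n}|}\lec e^{-2\ka D_n}\le d_n^2 .
\]
Next, $\cR Y_1=Y_2$ and $\|\pi_1'\cR-\pi_2'\|\lec|\bar z_{n+1}-\bar z_n|\lec d_n^2$. With \eqref{refl}, this yields
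\[
 |m_{11}-m_{22}|\lec\rho_n:=d_n^2+\de^\te(2^{-n}+2^{n-n_0})^\te,\qquad\sum_{n<n_0}\rho_n=o(1).
\]

\emph{First stage: summation.} Let $\psi_n:=U_{n,m}\psi$. From here on, $(a_n,\xi_n,\ga_n)$ denote the components of $\psi_n$ at $z_n$, and $B_n:=|\xi_n|+\|\ga_n\|$. Write $\psi_n=\sum_ka_{k,n}Y_k+\psi_n^\perp$. Then $\|\psi_n^\perp\|\lec B_n$ and $|\pi_k\psi_n^\perp|\lec d_n^2|a_n|$. Using \eqref{eig} and the bounds on $m_{kl}$, together with Lemma \ref{lem:lin} for $\psi_n^\perp$, we obtain
\begin{equation}\label{rec}
 |a_{n+1}-\la_na_n|\lec\rho_n|a_n|+d_nB_n,\qquad B_{n+1}\le\tfrac32B_n+Cd_n|a_n|.
\end{equation}
Let $(\hat a_n,\hat B_n):=(a_n,B_n)\La_m/\La_n$, and let $M$ be the maximum of $|\hat a_n|$ over a finite range starting at $m$. Since $\la_n\ge3$, the second inequality gives $\|\hat B\|_{\ell^2}\lec\|\psi\|+\de M$. The first one then gives
\[
 \sum_n|\hat a_{n+1}-\hat a_n|\lec\|\rho\|_{\ell^1}M+\|d\|_{\ell^2}\|\hat B\|_{\ell^2}\le o(1)(M+\|\psi\|).
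\]
So $M\lec\|\psi\|$, and \eqref{L1} and \eqref{L2} follow. The same bound for the tails of the series proves the convergence.
\end{proof}

\subsection{Comparison with a global solution}
\begin{prop}\label{prop:comp}
Let $u,\ti u$ have data in $\cU$, with $\ti u$ global. Let $w=\ti u-u$ and $w_n:=\vec w(n\tau)$, and suppose that
\[
 \s_k\pi[z_k]w_0\ge\e^2\|w_0\|>0 .
\]
Let $n\le\min(n_k,n_\dagger)$ be finite, with $h_{k,n}>-\eta$, where these quantities refer to $u$. Then $h_{k,n}<\eta$ and $3^n\|w_0\|\le1$.
\end{prop}
\begin{proof}
Tildes mark the quantities of $\ti u$. Let $x_j:=\La_j\|w_0\|$. Let $m$ be the smaller of $n$ and the first $j$ with $x_j\ge\eta_1$, so that $x_m\le2\la\eta_1$. We show by induction that $j\le\min(\ti n_k,\ti n^*)$ for all $j\le m$.

Suppose this holds for $j$. Both solutions are then bounded up to step $j$, so $\|w_{i+1}-U_iw_i\|\lec\|w_i\|^{1+\te}$ for $i<j$. The discrete Duhamel formula, \eqref{L1} and the geometric growth of $x_i$ give
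\[
 \|w_j\|\lec x_j,\qquad\|w_j-U_{j,0}w_0\|\lec x_j^{1+\te}.
\]
Let $\z=\z_{k,j}$ and $\ti\z=\ti\z_{k,j}$. They are within distance $1$ of each other, because they were close at the previous step. By Proposition \ref{prop:col}(1) for both solutions, $|\z-\ti\z|\lec\eta+x_j$. Since $\pi[\z]\na\vec Q[\z]=0$, the same statement gives
\[
 \ti h_{k,j}-h_{k,j}=\s_k\pi[\z]w_j+O(\eta^2+x_j^2).
\]
By \eqref{L2} and $\eta_1^\te\ll\e^2$, we conclude that
\begin{equation}\label{gap}
 \ti h_{k,j}\ge h_{k,j}+\tfrac12\e^2x_j-C\eta^2 .
\end{equation}
Also $\ti h_{k,j}<\eta/2$, because $\ti u$ is global.

Let $j<m$. Then $h_{k,j+1}>-\eta$, so $h_{k,j}>-\eta/2$ by Proposition \ref{prop:col}(2). Now \eqref{gap} shows that $j<\ti n_k$. Suppose that $j=\ti n^*$. Since $\ti u$ has no upward exit, we are in version (b), $j=2H$, and some soliton $l\ne k$ of $\ti u$ is alive. On the other hand, $n_\dagger>2H$, so $u$ is not undecided. As its soliton $k$ is alive at step $H$, its soliton $l$ has exited downward by that step. Parts (1) and (4) of Proposition \ref{prop:col} give $\|w_j\|\gec1$, a contradiction. This completes the induction.

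At $j=m$, \eqref{gap} and $h_{k,m}>-\eta$ give $\e^2x_m\le4\eta$ and $h_{k,m}<\eta$. Since $\eta\ll\e^2\eta_1$, we have $x_m<\eta_1$, and hence $m=n$.
\end{proof}

\section{Dynamical classification around multi-solitons}\label{s:class}
\subsection{Proof of Theorem \ref{thm:main}(1) and (2)}
Let $\mathcal G$ be the set of $(h,\fy)$ in \eqref{data} whose solutions are global. Define
\[
 G_k(\hat h_k,\fy):=\sup_{(h',\fy')\in\mathcal G}\Big\{h'_k-\e\big(|\hat h_k'-\hat h_k|+\|\fy'-\fy\|_X\big)\Big\}.
\]
By Proposition \ref{prop:col}, the solution blows up if some $h_k\ge\e\de$, and decays if all $h_k\le-\e\de$. Hence $|G_k|\le C\e\de$. The constant $C$ is removed at the end by renaming $\e$. The function $G_k$ is $\e$-Lipschitz, and (1) holds by definition.

Suppose that $b_k<0$. Then there is $(h',\fy')\in\mathcal G$ with
\[
 h_k'-h_k\ge\e\big(|\hat h_k'-\hat h_k|+\|\fy'-\fy\|_X\big)+|b_k|/2 .
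\]
The difference $w_0$ of the two data satisfies $\|w_0\|_X\sim|h'-h|+\|\fy'-\fy\|_X$ and $\s_k\pi_kw_0=h_k'-h_k+O(e^{-D}|h'-h|)$. So Proposition \ref{prop:comp} applies, with $\|w_0\|_X\gec|b_k|$. It yields two implications, valid for all data in $\cU$:
\begin{align}
 &\text{soliton $k$ exits upward at step $n_\dagger$}&&\implies b_k\ge0,\label{up}\\
 &\text{soliton $k$ is alive at a step $n\le n_\dagger$}&&\implies b_k\ge-C3^{-n}.\label{alive}
\end{align}
Choose $c_0$ so that $C3^{-H}\le\varrho$. In each case of (2), we use the version of the construction with the same letter. Then $u$ is not undecided: in case (b) this follows from \eqref{alive}.

If all $b_k<0$, then $n_\dagger=\infty$ by \eqref{up}, and all solitons exit by \eqref{alive}. So $u$ decays, and it is bounded by the constant in Proposition \ref{prop:col}.

For general data in (2), replace $h$ by $h-s(1,\dots,1)$ with small $s>0$. This strictly decreases every $b_k$. So the data are a limit of data of uniformly bounded global solutions, and $u$ is global. Thus $n_\dagger=\infty$. Let $A$ be the set of solitons that never exit. By Proposition \ref{prop:col}(5) and Lemma \ref{lem:pair}, $u$ is asymptotic to the sum of the solitons in $A$, with the stated behavior of the centers.

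By \eqref{alive}, $A\subset\{k:b_k=0\}$. If some $b_k=0$, then $A\ne\emptyset$, because the decaying set is open and there are nearby data with $b_k>0$. This proves (2), except when $b_1=b_2=0$ in case (a). We return to that case after the next proposition, which only uses $K=1$.

\subsection{The manifolds of asymptotic 1-solitons}
The following is a global form of the stable manifold theorem for $Q$; compare \cite{Ke,BRS}.

\begin{prop}\label{prop:S}
The sets $\cS^\pm$ are embedded $C^1$ hypersurfaces of $\cH$, on which the limit position $y$ is continuous. Let $\vec u(t)\to\vec Q[y]$, and let $U(t,s)$ be the propagator of $\cD-f'(u)$. Then
\[
 \ell_s:=\lim_{t\to\infty}e^{-\nu(t-s)}\pi[y]U(t,s)
\]
exists in $X^*$, is nonzero, and tends to $\pi[y]$ as $s\to\infty$. The tangent hyperplane of $\cS^+$ at $\vec u(0)$ is $\ker\ell_0$. Near $\vec u(0)$, solutions blow up on the side to which $\ell_0$ increases, and decay on the other side.
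\end{prop}
\begin{proof}
Apply Propositions \ref{prop:col} and \ref{prop:lin} with $K=1$ after a large time. The convergence is exponential, and $\|U(t,s)\|_{X\to X}\le C_ue^{\nu(t-s)}$. By \eqref{pieq} and \eqref{Holder}, $\ell_s$ exists and tends to $\pi[y]$. It never vanishes, because $\ell_0=e^{-\nu s}\ell_sU(s,0)$ and $U(s,0)$ is invertible.

Given $\e$, fix $t$ so large that $\vec u(t)\in\cU(+1,y;\de_\e)$ and $\|e^{-\nu t}\pi[y]U(t,0)-\ell_0\|\le\e$. For data $\psi$ near $\vec u(0)$, let $\Phi(\psi)$ be $e^{-\nu t}$ times the value of $b_1$ at time $t$. The solution decays, lies in $\cS^+$, or blows up according as $\Phi<0$, $\Phi=0$ or $\Phi>0$. By Lemma \ref{lem:flow}, for $\psi,\psi'$ close enough to $\vec u(0)$,
\[
 |\Phi(\psi')-\Phi(\psi)-\ell_0(\psi'-\psi)|\le C_u\e\|\psi'-\psi\|_X .
\]
So $\cS^+$ is locally a Lipschitz graph over $\ker\ell_0$. Since $\e$ is arbitrary, the graph is strictly differentiable at $\vec u(0)$. This holds at each of its points, so it is $C^1$. The continuity of $y$ follows from Proposition \ref{prop:col}(5) with $\de$ arbitrarily small. Finally, $\cS^-=-\cS^+$.
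\end{proof}

\subsection{The corner in case (a)}
For each $\fy$, the contraction principle gives a unique solution $h=G_0(\fy)$ of $b_1=b_2=0$, and $G_0$ is Lipschitz. Let $u$ be the corresponding solution, and suppose that $A$ has only one element. By Proposition \ref{prop:S}, for every $\psi$ outside a hyperplane, one of the data $\vec u(0)\pm s\psi$ decays for small $s>0$. But for all $\psi$ near $\s_1Y_1-\s_2Y_2$, each of these two data has a positive $b_k$. This contradiction shows that $A=\{1,2\}$, and (2) is proved.

Thus $n_0=\infty$ for $u$. Let $\ell^1,\ell^2$ be the limits in Proposition \ref{prop:lin}. They are close to $\pi_1,\pi_2$. Given $\e'>0$, for large $n$ we have $\vec u(n\tau)\in\cU(\s,z_n;\de_{\e'})$ and $D_n>1/\de_{\e'}$. Take two solutions that start very near $\vec u(0)$ and both keep the soliton of sign $\s_k$, and let $w$ be their difference. In the coordinates at step $n$, both have $b_k=0$. Hence $|\pi[z_{k,n}]w_n|\lec\e'\|w_n\|_X$. Dividing by $\La_n$, and using Lemma \ref{lem:flow} and Proposition \ref{prop:lin}, we get
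\[
 |\ell^kw_0|\lec\e'\|w_0\|_X .
\]
Since $\e'$ is arbitrary, the tangent hyperplanes of the $k$-th hypersurface converge to $\ker\ell^k$ at $\vec u(0)$. Applied to two asymptotic 2-solitons with $k=1$ and $k=2$, the estimate shows that $G_0$ is strictly differentiable at every point, and so it is $C^1$. This proves (3), and completes the proof of Theorem \ref{thm:main}.

\section{Soliton merger}\label{s:merge}
\subsection{Compactness of global solutions}
The next lemma combines arguments of \cite{Ca,F,BRS}. We include the proof because we need the first part in the whole range of $N$ and $p$.

\begin{lemma}\label{lem:seq}
For every global solution there are $t_n\to\infty$, nonzero stationary solutions $W_1,\dots,W_J$ with $J\ge0$, and mutually diverging points $y_{j,n}$, such that
\[
 \vec u(t_n)=\sum_{j=1}^J(W_j[y_{j,n}],0)+o(1)\quad\text{in }\cH .
\]
If \eqref H holds, the set of data of global solutions is closed in $\cH$.
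\end{lemma}
\begin{proof}
Constants here depend on a bound for $\|\vec u(0)\|_\cH$. By Lemma \ref{lem:below}, $0\le E\le C$ and $\cP\le C$. So $\p_tu\in L^2_{t,x}$, and $(\p_t+2\al)\|u\|_2^2=2\cP$ gives $\|u\|_2\le C$. For $\chi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{chi}
 \int\chi\,\p_t\cP\,dt=\int(\tfrac12\chi''-\al\chi')\|u\|_2^2\,dt .
\end{equation}
Together with \eqref{virial}, and with $\cP(2)-\cP(0)\le C$ for small times, this gives
\begin{equation}\label{avg}
 \int_t^{t+1}\|\vec u(s)\|_\cH^2\,ds\le C\qquad(t\ge0).
\end{equation}

By the local theory, $\vec u$ is therefore bounded on intervals $[s_n,s_n+T_0]$ with $s_n\to\infty$ and fixed $T_0>0$. Take $\chi\ge0$ supported in $(0,T_0)$ with integral $1$. Put $u_n(t):=u(s_n+t)$ and $\bar u_n:=\int\chi u_n\,dt$. Then $u_n(t)-\bar u_n\to0$ in $L^2$ uniformly on $[0,T_0]$, and by interpolation also in $L^{p+1}$. Averaging \eqref{NLKG} gives
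\[
 (1-\Delta)\bar u_n-f(\bar u_n)\to0\quad\text{in }H^{-1},
\]
and so $K_0(\bar u_n)\to0$. By \eqref{virial} and \eqref{chi}, also $\int\chi K_0(u_n)dt\to0$. Hence
\[
 \int\chi\|u_n-\bar u_n\|_{H^1}^2dt=\int\chi\|u_n\|_{H^1}^2dt-\|\bar u_n\|_{H^1}^2\to0 ,
\]
and $\vec u(t_n)-(\bar u_n,0)\to0$ in $\cH$ for suitable $t_n$. Along a subsequence, a bounded Palais-Smale sequence is a finite sum of mutually diverging translates of stationary solutions, up to $o(1)$ in $H^1$ \cite{Li,BC}. This proves the first claim.

Now assume \eqref H, and let $y:=1+\|u\|_{p+1}^{p+1}\sim1+\|\vec u\|_\cH^2$. We have $\|u\|_{2p}^{2p}\lec y^3$. Indeed, this is Sobolev's inequality for $N\ge3$. For $N=2$ it follows from $\|u\|_{2p}^{2p}\lec\|u\|_{p+1}^{p+1}\|\na u\|_2^{p-1}$, and for $N=1$ from $\|u\|_\infty^{(p+3)/2}\lec y$. Thus $|y'|\lec\|u\|_{2p}^p\|\p_tu\|_2\lec y^2$, that is, $|(\log y)'|\lec y$. By \eqref{avg}, $y\le C$ for all time. This locally uniform bound and continuous dependence show that the set of global data is closed.
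\end{proof}

\subsection{Proof of Theorem \ref{thm:merge}(1) and (2)}
Let $u$ be global. By Lemma \ref{lem:same}, its energy eventually falls below $2E(\vec Q)$. A nonzero stationary solution has energy at least $E(\vec Q)$. If it changes sign, it has energy at least $2E(\vec Q)$, because $K_0$ vanishes on its positive and negative parts. So in Lemma \ref{lem:seq}, either $J=0$, or $J=1$ and $W_1$ is a translate of $\pm Q$. Lemma \ref{lem:below} and Theorem \ref{thm:main} with $K=1$ now give (1).

Under \eqref H, the set $\cS:=(\cS^+\cup\cS^-)\cap\cU$ of non-decaying global data is closed in $\cU$. Each of its two parts is open in $\cS$ by Proposition \ref{prop:S}, so each is closed.

Consider the triangle $\{\fy=0,\ -\de/2\le h_1\le h_2\le\de/2\}$. By Theorem \ref{thm:main}, the vertex $(-\de/2,-\de/2)$ decays and the side $h_2=\de/2$ blows up. The side $h_1=-\de/2$ contains exactly one point of $\cS$. That point lies in $\cS^+$ and has $|y-z_2|\le1$.

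The decaying and blow-up sets are both open, so $\cS$ separates the two ends of the diagonal side within the triangle. A closed subset of a disc that separates two points has a component that separates them. Let $\Gamma$ be such a component. It meets the diagonal side, and it meets the union of the other two sides. So it contains the point just described, and $\Gamma\subset\cS^+$.

By the symmetries of the data, $y$ lies on the line through $z_1$ and $z_2$, and it is the midpoint when $h_1=h_2$. Since $y$ is continuous on $\Gamma$, it takes every value between the midpoint and a point within distance $1$ of $z_2$. Exchanging the two solitons gives the other half of the segment.

\subsection{Order preservation}
\begin{lemma}\label{lem:order}
Let $\al\ge1$ and $N\le3$. Let $V\ge0$ and $\Psi\ge0$ belong to $P$ and $Z^*$ on bounded time intervals. Suppose that $(\cD-V)w=\Psi$, and that $\vec w(0)$ is a finite combination of translates of $Y$ with non-negative coefficients. Then $w\ge w^0\ge0$, where $w^0$ solves $\cD w^0=0$ with the same data. If $\vec w(0)\ne0$, then $w^0$ has a positive lower bound on each compact set.

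In particular, two solutions of \eqref{NLKG} whose data differ by such a combination stay ordered.
\end{lemma}
\begin{proof}
Let $\mathcal E(t)\psi$ be the free solution with data $(0,\psi)$. We have $e^{\al t}\cD e^{-\al t}=\p_t^2-\Delta-(\al^2-1)$, and the wave kernel is non-negative for $N\le3$. So $\mathcal E(t)$ preserves positivity. Its Laplace transform at $\nu$ is $(\om^2-\Delta)^{-1}$, and $(\om^2-\Delta)\phi=f'(Q)\phi$. It follows that the positive function
\[
 \int_0^\infty e^{-\nu s}\mathcal E(t+s)\big(f'(Q)\phi\big)\,ds
\]
is the free solution with data $Y$. This proves the claims on $w^0$.

Finally, $w=w^0+\int_0^t\mathcal E(t-s)(Vw+\Psi)(s)\,ds$, and all terms of the Neumann series are non-negative. The series converges in $Z$ on any bounded interval, because after subdividing the interval the integral operator is triangular with small diagonal blocks.
\end{proof}

\subsection{Proof of Theorem \ref{thm:merge}(3)}
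Let $u$ be global. It lies above the solution obtained by replacing each $h_k$ with $\min(h_k,-\de/2)$, which decays by Theorem \ref{thm:main}. So all $W_j$ in Lemma \ref{lem:seq} are non-negative, and hence translates of $Q$. The energy decreases to $JE(\vec Q)$, so $J\le K$, and Lemma \ref{lem:same} excludes $J\ge2$. Thus $u$ decays or lies in $\cS^+$.

Suppose that $\vec u(t)\to\vec Q[y]$. We claim that $\ell_0Y_k>0$ for every $k$. Let $w$ solve $\cD w=f'(u)w$ with data $Y_k$, and let $w^0$ be the free solution with the same data. For large $T$, let
\[
 O:=\{(s,x):\ T<s<T+1,\ |x-y|<1,\ u(s,x)>g(1)/2\}.
\]
Each time slice $O_s$ fills at least half of the unit ball. Since $\ell_s\to\pi[y]$, we have $\ell_s(0,1_{O_s})>0$ for $T<s<T+1$. Choose $c>0$ with $c1_O\le f'(u)w^0$, and let $\underline w$ solve $(\cD-f'(u))\underline w=c1_O$ with zero data. Lemma \ref{lem:order}, applied to $w-w^0-\underline w$, gives $w\ge\underline w$.

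Since $2(\nu+\al)\pi[y]\vec w=(\p_t+\nu+2\al)\LR{w,\phi[y]}$, the functions $e^{-\nu t}\pi[y]\vec w$ and $e^{-\nu t}\LR{w,\phi[y]}$ have the same limit. The same is true for $\underline w$. Therefore
\[
 \ell_0Y_k\ge\lim_{t\to\infty}e^{-\nu t}\LR{\underline w,\phi[y]}=c\int_T^{T+1}e^{-\nu s}\ell_s(0,1_{O_s})\,ds>0 .
\]

By Proposition \ref{prop:S}, a segment as in the theorem passes transversally from decay to blow-up at each of its points in $\cS^+$. These points form a closed discrete set, because the decaying and blow-up sets are open. Between two consecutive ones, the behavior would be constant, yet would begin with blow-up and end with decay. So there is at most one.

\section{Rotation of the unstable modes around 3-solitons}\label{s:three}
We prove Theorem \ref{thm:cusp}. Constants may now depend on $u$, and $\|\cdot\|$ is the norm of $\cH$.

By \cite[Theorem 1.1 and Lemma 3.1]{CMY}, after changing the sign of $u$ if necessary, we have $\vec u=\vec Q_\Sigma[z(t)]+v$ with $\s=(+1,-1,+1)$ and $z_1<z_2<z_3$, where for large $t$
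\begin{equation}\label{CMY}
 \|v\|\lec t^{-1},\quad e^{z_k-z_{k+1}}\sim t^{-1},\quad\LR{Q[z_k]^p,Q[z_{k+1}]}=\frac{2\al\|Q'\|_2^2}t+O(t^{-1-\te}).
\end{equation}
Imposing \eqref{mod} moves $z$ by $O(1/t)$ and preserves these relations. Then \eqref{zdot} gives $|\dot z|\lec1/t$.

From $Q'^2=Q^2-\frac2{p+1}Q^{p+1}$ we compute
\[
 LQ^m=(1-m^2)Q^m+\Big(m+\frac{2m(m-1)}{p+1}-p\Big)Q^{m+p-1}.
\]
The choice $m=(p+1)/2$ shows that $\om=(p+1)/2\in(\frac32,2)$ and $\phi^2=Q^{p+1}/\|Q\|_{p+1}^{p+1}$. The choices $m=1$ and $m=p$ give
\begin{equation}\label{Xi}
 f''(Q)\phi^2=L\Xi,\qquad\Xi:=\frac{\om Q^p-2\om^2Q}{\|Q\|_{p+1}^{p+1}} .
\end{equation}
Also $\|Q'\|_2^2=\frac{\om-1}{2\om}\|Q\|_{p+1}^{p+1}$, by the formula for $Q'^2$ and $K_0(Q)=0$.

\subsection{The interaction matrix}
Let $M_{kl}:=\LR{f'(u)-f'(Q_k),\phi_k\phi_l}/(2(\nu+\al))$. With $\beta$ as in \eqref{beta}, put $(\beta_1,\beta_2,\beta_3):=(\beta,2\beta,\beta)$.

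\begin{lemma}\label{lem:M}
For large $t$, $M_{kl}$ is positive and $\sim t^{-\om}$ if $|k-l|=1$, and $M_{kl}=O(t^{-2})$ if $|k-l|=2$. For large $t_1<t_2$,
\[
 \int_{t_1}^{t_2}\Big(M_{kk}-\frac{\beta_k}t\Big)dt=O(t_1^{-\te}).
\]
\end{lemma}
\begin{proof}
We have $f'(u)-f'(Q_k)=\sum_{j\ne k}f'(Q_j)+O(t^{-\te})$ uniformly in $x$. If $|k-l|=1$, then $\phi_k\phi_l\lec t^{-\om}$ everywhere, $\phi_k\phi_l\sim t^{-\om}$ near $z_l$, and $\int\phi_k\phi_l\lec t^{-\om}\log t$. Since $f'(Q)$ is positive and integrable, $M_{kl}\sim t^{-\om}$. The second claim follows from $\int\phi_1\phi_3\lec t^{-2\om}\log t$.

For the diagonal, we may assume $\s_k=1$ by symmetry. Let $s:=u-Q_k$, so that $|s|\lec t^{-1}e^{|x-z_k|}$. Since $f''$ is H\"older continuous of order $p-2$, \eqref{Xi} gives
\[
 2(\nu+\al)M_{kk}=\LR{s,(L\Xi)[z_k]}+O(t^{1-p}).
\]
The function $\rho:=\LR{\p_tu+2\al s,\Xi[z_k]}$ is $O(t^{-1}\log t)$. Differentiate it, using \eqref{NLKG}, $\LR{Q',\Xi}=0$, $|\Xi|\lec Q$ and \eqref{i4}. This gives
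\[
 \dot\rho=-\LR{s,(L\Xi)[z_k]}+\sum_{l\ne k}\LR{f(Q_l),\Xi[z_k]}+O(t^{-1-\te}).
\]
A neighbor of soliton $k$ has the opposite sign. By \eqref{CMY}, its contribution to the sum is
\[
 \frac{2\om^2}{\|Q\|_{p+1}^{p+1}}\cdot\frac{2\al\|Q'\|_2^2}t+O(t^{-1-\te})=\frac{2\al\om(\om-1)}t+O(t^{-1-\te}).
\]
A non-neighbor contributes $O(t^{-2})$. Since $\nu+\al=\sqrt{\al^2+\om^2-1}$, the claim follows.
\end{proof}

\subsection{Growth of a perturbation}
Fix a large $t_0$. Let $\cD w=Vw$ on $[t_0,T)$, where $\|V-f'(u)\|_\infty\lec t^{-2}$. Put $a_k:=\pi_k\vec w$ and $w^\perp:=\vec w-\sum_ka_kY_k$, with the moving centers $z(t)$. We have $\|(V-f'(Q_k))\phi_k\|_2\lec1/t$, and $(\p_y\pi[y])Y[y]=0$ by parity. So \eqref{pieq} gives
\begin{equation}\label{ode}
 \dot a_k=(\nu+M_{kk})a_k+\sum_{|l-k|=1}M_{kl}a_l+O\big(t^{-1}\|w^\perp\|+t^{-2}|a|\big).
\end{equation}
Let a hat denote multiplication by $e^{-\nu(t-t_0)}(t/t_0)^{-2\beta}$, and put $x_0:=\|\vec w(t_0)\|$. The proof of the second inequality in \eqref{rec} did not use the symmetry. Here it applies in $\cH$, with $1/t$ in place of $d_n$, because $V$ is bounded. Iterating it gives
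\begin{equation}\label{perp}
 \|\hat w^\perp(t)\|\lec e^{-c(t-t_0)}x_0+t^{-1}\sup_{[t_0,t]}|\hat a| .
\end{equation}
By Lemma \ref{lem:M}, the integrating factor for $\hat a_k$ in \eqref{ode} is $(t/t_0)^{2\beta-\beta_k}(1+O(t_0^{-\te}))$. The remaining terms are $O(t^{-\om}\sup|\hat a|+t^{-1}e^{-c(t-t_0)}x_0)$. For large $t_0$ we conclude that $|\hat a|\lec x_0$, and that
\begin{equation}\label{a2}
 |\hat a_2(t)-\hat a_2(t_1)|\lec t_1^{-\te}x_0\qquad(t_0\le t_1\le t<T).
\end{equation}
For $V=f'(u)$ and $T=\infty$, define $\ell\vec w(t_0):=\lim_{t\to\infty}\hat a_2(t)$. By \eqref{a2}, $\ell$ is close to $\pi[z_2(t_0)]$, so $\ell\ne0$. The flow from time $0$ to $t_0$ is a local $C^1$ diffeomorphism of $\cH$. It therefore suffices to prove Theorem \ref{thm:cusp} for perturbations at time $t_0$, with this $\ell$. From now on $t_0$ is fixed, and constants may depend on it.

Let $\ti u=u+w$ be a solution with $\varsigma\ell\vec w(t_0)\ge\epsilon x_0>0$, where $\varsigma=\pm1$. Let $T$ be the first time with $\|\vec w(T)\|=T^{-2}$. The above estimates apply on $[t_0,T)$, and $T\to\infty$ as $x_0\to0$.

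Choose $t_1$ large depending on $\epsilon$. For small $x_0$, \eqref{a2} and the differentiability of the flow up to $t_1$ give $\varsigma\hat a_2\ge\epsilon x_0/2$ on $[t_1,T)$. In particular, $T<\infty$. By \eqref{perp}, the error in the equation for $\hat a_k$ is $O(t^{-2}x_0)$. Since $\om<2$, for $k=1,3$ and $t\ge t_1$ this is dominated by the term $\varsigma M_{k2}\hat a_2\gec\epsilon t^{-\om}x_0$. Hence
\[
 T^\beta\varsigma\hat a_k(T)\ge c\epsilon x_0\int_{t_1}^Tt^{\beta-\om}dt-Ct_1^\beta x_0\qquad(k=1,3).
\]
Because $\al\ge1$, we have $\beta\ge\om-1$. So the integral tends to infinity with $T$, and it is $\gec T^{\beta-\om+1}$. Thus $\varsigma\hat a_k(T)\gec\epsilon x_0T^{1-\om}$ for all $k$. On the other hand, $\|\hat w^\perp(T)\|\lec x_0/T$ and $|\hat a(T)|\lec x_0$. Since $\|\vec w(T)\|=T^{-2}$, we obtain
\begin{equation}\label{final}
 m:=\min_k\varsigma a_k(T)\gec\epsilon T^{-1-\om},\qquad\|w^\perp(T)\|=o(m)\quad\text{as }x_0\to0 .
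\end{equation}

\subsection{Blow-up}
Apply Theorem \ref{thm:main} at time $T$, with $z=z(T)$ and fixed small $\e,\de$. Then $\varrho\le\exp(-T^c)=o(m)$. For the solution $u(T+\cdot)$, \eqref{CMY} and Proposition \ref{prop:col}(1) give $h_{k,n}=O(\eta^2)$, so all three solitons are alive at step $H$. By \eqref{alive} and Theorem \ref{thm:main}(1),
\[
 -\varrho\le b_k\le0\quad\text{at }\vec u(T),\qquad k=1,2,3 .
\]
Consider the solutions $u^\flat$ and $u^\sharp$ with data
\[
 \vec u^\flat(T)=\vec u(T)+w^\perp(T)-m\sum_k\s_kY_k,\qquad\vec u^\sharp(T)=\vec u(T)+w^\perp(T)+\varsigma m\sum_kY_k .
\]
By \eqref{final} and the Lipschitz bound on $G_k$, the first has all $b_k\le-m/2<-\varrho$, so $u^\flat$ is global. The second has $b_k\ge m/2$ for any $k$ with $\s_k=\varsigma$, so $u^\sharp$ blows up. Lemma \ref{lem:order} gives
\[
 \varsigma u^\flat\le\varsigma u^\sharp\le\varsigma\ti u\qquad(t\ge T).
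\]
If $\ti u$ were global, then $u^\sharp$ would be bounded in $L^{p+1}$ on bounded time intervals, and hence in $\cH$ by \eqref{energy}. This is a contradiction. So $\ti u$ blows up, and Theorem \ref{thm:cusp} is proved.

\end{document}
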